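\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\KO}{\operatorname{KO}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\SPL}{{\operatorname{SPL}}}
\newcommand{\Witt}{{\operatorname{Witt}}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Transfer of the Siegel-Sullivan Orientation]
{Transfer of the Siegel-Sullivan KO-Orientation via Smooth Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}


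\begin{abstract}
Banagl proved that the Siegel-Sullivan orientation of a Witt space is
preserved by Gysin restriction along normally nonsingular inclusions and by
the transfer of block bundles with manifold fibers. His proof passes through
L-theory and highly structured ring spectra. We give a short proof from the
original constructions of Sullivan and Siegel. Both statements come down to
one formula for the Thom isomorphism. The error in that formula is a Witt
bordism invariant which vanishes on manifolds, and every Witt bordism class
has a smooth representative after multiplication by powers of $2$ and of the
complex projective plane.
\end{abstract}

\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}

Once $2$ is inverted, oriented PL manifolds and oriented PL bundles have
canonical orientations in real K-theory. Sullivan \cite{sullivan} constructed
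them from the signatures of transverse preimages. Siegel \cite{siegel} applied
the same recipe to Witt spaces, a class of oriented PL pseudomanifolds whose
rational intersection homology satisfies Poincar\'e duality and which includes
the complex algebraic varieties of pure dimension. For a closed Witt space $X$
of dimension $n$, the result is the \emph{Siegel-Sullivan orientation}
\[ \Delta(X) \in \KO_n(X)\otimes\Z[\half], \]
a refinement of the Goresky-MacPherson $L$-class.

Sullivan's Thom classes give rise to wrong-way maps on $\KO[\half]$-homology.
Banagl \cite{banagl} showed that these respect $\Delta$, and the purpose of this
paper is to give a simpler proof of his two theorems. The first concerns
inclusions with a vector bundle neighborhood (Theorem \ref{thm.gysin}):

\begin{thm*}
For every oriented normally nonsingular inclusion $g:Y\hookrightarrow X$ of
closed Witt spaces, the Gysin restriction satisfies
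\[ g^!\Delta(X)=\Delta(Y). \]
\end{thm*}

The second concerns block bundles, and in particular PL fiber bundles
(Theorem \ref{thm.transfer}):

\begin{thm*}
Let $B$ be a closed Witt space, $F$ a closed oriented PL manifold, and $X$ the
total space of an oriented PL $F$-block bundle $\xi$ over $B$. Then the block
bundle transfer satisfies
\[ \xi^!\Delta(B)=\Delta(X). \]
\end{thm*}

The proof in \cite{banagl} builds a map of ring spectra from Witt bordism to
$\KO[\half]$. It combines the L-theory orientation of Banagl, Laures and
McClure \cite{blm} with an equivalence of Land and Nikolaus \cite{ln} and an
Adams operation. The map is then identified with the classical orientations,
using among other things the computations of Madsen and Milgram for
$\operatorname{MSPL}$. Finally, the two theorems are deduced from their
L-theoretic counterparts, which were proved with mock bundles in
\cite{banaglgysin} and \cite{banagltransfer}. For smoothly stratified spaces,
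Albin, Banagl and Piazza \cite{abp1}, \cite{abp2} have since obtained analytic
versions by means of the signature operator and Kasparov theory.

We work directly with the classical orientations and use none of this
machinery. The key statement is that, for a PL disc bundle $\nu$ over a closed
Witt space $Y$ with total space $D\nu$,
\begin{equation}\label{equ.intro}
 \Delta(\nu)\cap\Delta(D\nu)=\Delta(Y).
\end{equation}
Pulling $\nu$ back along Witt cycles in $Y$ turns the difference of the two
sides into a homomorphism on the Witt bordism of $Y$. After $2$ and $[\CP^2]$
are inverted, Witt bordism is generated by smooth manifolds. So it is enough to
check \eqref{equ.intro} when $Y$ is a manifold, where it is the Whitney sum
formula for Sullivan's Thom classes. That formula follows in turn from the
smooth case, by the same reduction.

The reduction to smooth manifolds is due to Banagl, Cappell and Shaneson
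\cite{bcs}, and we include its short proof. In \cite{banagl} it serves to
compare the spectrum-level orientation with Siegel's. Our observation is that it
yields the transfer theorems directly. We do not construct a map of structured
ring spectra; that part of \cite{banagl} is of independent interest and is not
reproved here.

Section \ref{sec.classical} states what we quote from Sullivan and Siegel.
Section \ref{sec.smooth} provides smooth representatives, and Section
\ref{sec.mult} derives the product formulae from them. Formula
\eqref{equ.intro} is proved in Section \ref{sec.thom} and applied in Section
\ref{sec.transfer}. At that point the proof is complete for block bundles, and
for inclusions whose tubular neighborhood is PL. A tubular neighborhood that is
only topological raises the separate question of topological invariance, which
we settle in Section \ref{sec.top} by an argument going back to Gromov.

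%=====================================================================
\section{The Orientations of Sullivan and Siegel}
\label{sec.classical}

We write $h$ for the theory $\KO[\half]$. Its coefficient ring is
$\Z[\half][a^{\pm1}]$ with $\deg a=4$. The signature is denoted by $\sigma$, and
$(A,A')$ is always a compact PL pair.

Unless qualified, a \emph{bundle} is an oriented PL closed disc block bundle
$\nu$ over a compact polyhedron. It has a total space $D\nu$, a sphere bundle
$S\nu$ and a Thom space $\Th(\nu)=D\nu/S\nu$. We identify the (co)homology of
$D\nu$ with that of the base. An oriented vector bundle has an underlying PL
disc bundle \cite{lr}. We use the basic theory of \cite{rs}: bundles are locally
trivial; they admit pullbacks, products, Whitney sums and stable inverses; and
if $\eta$ is a bundle over $D\nu$ with restriction $\eta_0$ to the base of
$\nu$, then $D\eta$ is the total space of $\nu\oplus\eta_0$.

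Signs are fixed as follows. Cap products satisfy
$u\cap(v\cap x)=(u\cup v)\cap x$. Products and Whitney sums of bundles are
oriented by the products of their integral Thom classes. A bundle, its base and
its total space are oriented so that the integral Thom isomorphism takes
fundamental class to fundamental class.

The following three results are Sullivan's \cite[Chapter 6]{sullivan}. See also
\cite[Chapters 4 and 5]{mm} and the summary in \cite[Section 3]{rw}.

\begin{itemize}
\item[(S1)] There is a natural transformation of homology theories
$\Delta_\SO:\Omega^\SO_*\to h_*$ which preserves external products and sends
$[\CP^2]$ to $a$. Its image generates $h_*(A,A')$ as a module over
$\Z[\half][a^{\pm1}]$.

\item[(S2)] Call a map $q$ from a compact smooth oriented $\Z/k$-manifold to
$(A,A')$, with $k$ odd, a \emph{test map}. The \emph{value} on $q$ of a class in
$h^*(A,A')$ is its Kronecker product with $\Delta_\SO[q]$, read in $\Z/k$ by
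setting $a=1$. A class is determined by its values.

\item[(S3)] A bundle $\nu$ of rank $c$ has a Thom class
$\Delta(\nu)\in h^c(D\nu,S\nu)$. Its value on a test map is the signature of the
transverse preimage of the zero section. These classes are natural and stable,
and they restrict on each fiber to the generator given by the orientation.
Through the Pontrjagin-Thom construction they define a natural transformation
$\Delta_\SPL:\Omega^\SPL_*\to h_*$ extending $\Delta_\SO$.
\end{itemize}

We spell out the last sentence. A \emph{normal bundle} of a compact oriented PL
manifold $V$ is a bundle $\eta$ over $V$ whose total space $N$ is embedded in
some $\R^m$ with codimension zero. The collapse $S^m\to N/\partial N$ defines a
class $[N]\in h_m(N,\partial N)$, and
\begin{equation}\label{equ.pt}
 \Delta_\SPL[\id_V]=\Delta(\eta)\cap[N]\ \in h_*(V,\partial V).
\end{equation}
Here $[N]$ is the fundamental class of a framed manifold, so
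$-\cap[N]:h^*(N,S\eta)\to h_{m-*}(V,\partial V)$ is an isomorphism by
Poincar\'e-Lefschetz duality.

A \emph{Witt space} is an oriented PL pseudomanifold such that
$IH^{\bar m}_l(L;\mathbb{Q})=0$ for every link $L$ of even dimension $2l$.
Witt spaces may have a collared boundary. The condition is local, and products
of Witt spaces are Witt \cite[Section 9.1]{friedman}. We quote two results of
Siegel \cite{siegel}.

\begin{itemize}
\item[(W1)] Witt bordism $\Omega^\Witt_*$ is a homology theory, and
$\Omega^\Witt_*(\pt)\otimes\Z[\half]=\Z[\half][t]$, where $t=[\CP^2]$.

\item[(W2)] Embed a closed Witt space $X$ in $\R^m$ with codimension divisible
by $4$, and let $N$ be a regular neighborhood. There is a class in
$h^*(N,\partial N)$ whose value on a test map is the signature of the transverse
preimage of $X$. Its dual is $\Delta(X)\in h_*(X)$. The rule
$[f:X\to A]\mapsto f_*\Delta(X)$ gives a natural transformation of homology
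theories $\mu:\Omega^\Witt_*\to h_*$.
\end{itemize}

For a compact Witt space with boundary we put
$\Delta(X)=\mu[\id_X]\in h_*(X,\partial X)$. The orientations used in
\cite{banagl} are shown there to be these classical ones, so our statements
agree with Banagl's. Two properties of $\mu$ can be read off from the
definition.

\begin{lemma}\label{lem.mu}
The transformation $\mu$ extends $\Delta_\SPL$, and it satisfies
$\mu(tx)=a\,\mu(x)$.
\end{lemma}
\begin{proof}
The homology of $(A,A')$ is a natural summand of the homology of
$A\cup\operatorname{cone}(A')$, so it suffices to consider closed cycles $X$.

If $X$ is a PL manifold, then $N$ in (W2) is the total space of a normal bundle
$\eta$. The class described in (W2) has the same values as $\Delta(\eta)$, so the
two are equal by (S2). Now \eqref{equ.pt} gives the first claim.

For the second, embed $\CP^2$ in the interior of a disc $D^s$ with $4\mid s$.
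The image of $\Delta(X\times\CP^2)$ in $h_*(X)$ is dual to the class on
$(N,\partial N)\times(D^s,\partial D^s)$ defined by the signatures of preimages
of $X\times\CP^2$. By (S2) and the suspension isomorphism, this class is
determined by its values on the test maps $q\times\id_{D^s}$. For these the
preimage is $q^{-1}(X)\times\CP^2$, which has the same signature as $q^{-1}(X)$.
Hence the image is $a\,\Delta(X)$.
\end{proof}

%=====================================================================
\section{Smooth Representatives of Witt Bordism Classes}
\label{sec.smooth}

Call a Witt bordism class \emph{smooth} if it lies in the image of
$\Omega^\SO_*$. The next lemma is a form of \cite[Prop.~2]{bcs}.

\begin{lemma}\label{lem.smooth}
For every $x\in\Omega^\Witt_n(A,A')$ there are $i,l\geq0$ such that $2^it^lx$ is
smooth.
\end{lemma}
\begin{proof}
Localization is exact, so $\Omega^\Witt_*(-)[\half,t^{-1}]$ is a homology theory.
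By Lemma \ref{lem.mu}, $\mu$ induces a natural transformation from this theory to
$h_*$. By (W1) it is an isomorphism for a point, and hence for $(A,A')$. Thus
every class in the kernel of $\mu$ is annihilated by some $2^it^l$.

By (S1) we can write $\mu(x)$ as a linear combination of images of smooth
classes. Clearing denominators gives $\mu(2^it^lx)=\mu(y)$ with $y$ smooth. Then
$2^{i'}t^{l'}(2^it^lx-y)=0$ for some $i',l'$, and $2^{i'}t^{l'}y$ is smooth.
\end{proof}

As $2$ and $a$ are units in $h_*(\pt)$, we obtain the principle on which the
paper rests.

\begin{cor}\label{cor.principle}
Let $\delta$ be an additive map from $\Omega^\Witt_*(A,A')$ to an
$h_*(\pt)$-module such that $\delta(tx)=a\,\delta(x)$ for all $x$. If $\delta$
vanishes on smooth classes, then $\delta=0$.
\end{cor}

%=====================================================================
\section{Multiplicativity of the Orientations}
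\label{sec.mult}

Both results of this section are obtained in \cite[Sections 3 and 6]{banagl} by
way of L-theory. Here they follow from the smooth case.

\begin{prop}\label{prop.product}
The transformation $\mu$ preserves external products. In particular,
$\Delta(X\times Y)=\Delta(X)\times\Delta(Y)$ for compact Witt spaces $X$ and $Y$.
\end{prop}
\begin{proof}
The difference $\delta(x,y)=\mu(x\times y)-\mu(x)\times\mu(y)$ is additive in
each variable. By Lemma \ref{lem.mu},
$\delta(tx,y)=a\,\delta(x,y)=\delta(x,ty)$. By (S1), it vanishes when $x$ and $y$
are both smooth. Apply Corollary \ref{cor.principle} first in $x$ and then in
$y$.
\end{proof}

\begin{prop}\label{prop.whitney}
For all bundles $\alpha$ and $\beta$ we have
$\Delta(\alpha\times\beta)=\Delta(\alpha)\times\Delta(\beta)$. If the bases
coincide, then $\Delta(\alpha\oplus\beta)=\Delta(\alpha)\cup\Delta(\beta)$.
\end{prop}
\begin{proof}
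Suppose first that $\alpha$ and $\beta$ are normal bundles of compact PL
manifolds $V$ and $V'$, with total spaces $N$ and $N'$. Then $\alpha\times\beta$
is a normal bundle of $V\times V'$. By \eqref{equ.pt} and Lemma \ref{lem.mu}, the
identity $\Delta(V\times V')=\Delta(V)\times\Delta(V')$ reads
\[ \Delta(\alpha\times\beta)\cap[N\times N']
   =\pm\bigl(\Delta(\alpha)\times\Delta(\beta)\bigr)\cap[N\times N']. \]
By duality, $\Delta(\alpha\times\beta)=\pm\Delta(\alpha)\times\Delta(\beta)$.
Restriction to a fiber shows that the sign is $+$.

The general case follows by naturality, because every bundle $\alpha$ is a
restriction of a normal bundle. To see this, extend $\alpha$ over a regular
neighborhood $R$ of its base in a Euclidean space. Choose $\alpha'$ over $R$ with
$\alpha'\oplus\alpha$ trivial. The pullback of $\alpha$ to the manifold
$V=D\alpha'$ has total space $R\times D^s$, so it is a normal bundle of $V$.

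The formula for Whitney sums is obtained by restricting to the diagonal.
\end{proof}

%=====================================================================
\section{The Thom Isomorphism}
\label{sec.thom}

Let $\nu$ be a bundle of rank $c$ over a closed Witt space $Y$. Its total space
is locally $Y\times D^c$, so it is a Witt space with boundary $S\nu$. Let
\[ \Phi=\Delta(\nu)\cap-:\
   \widetilde h_*(\Th(\nu))=h_*(D\nu,S\nu)\longrightarrow h_{*-c}(Y) \]
be the Thom isomorphism.

\begin{thm}\label{thm.thom}
We have $\Phi\,\Delta(D\nu)=\Delta(Y)$.
\end{thm}
\begin{proof}
Assume first that $Y$ is a manifold. Then so is $D\nu$. Let $\eta$ be a normal
bundle of $D\nu$ with total space $N$, and let $\eta_0=\eta|_Y$. Since $N$ is
also the total space of $\nu\oplus\eta_0$, that sum is a normal bundle of $Y$.
By \eqref{equ.pt}, Lemma \ref{lem.mu} and Proposition \ref{prop.whitney},
\[ \Phi\,\Delta(D\nu)
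 =\Delta(\nu)\cap\bigl(\Delta(\eta)\cap[N]\bigr)
 =\Delta(\nu\oplus\eta_0)\cap[N]
 =\Delta(Y). \]
The same computation in integral homology shows that $\nu\oplus\eta_0$ has the
orientation required in the last step.

Now let $Y$ be arbitrary. A PL map $f:Z\to Y$ from a closed Witt space is covered
by a map $(Df^*\nu,Sf^*\nu)\to(D\nu,S\nu)$, which is a relative Witt cycle.
Pulling $\nu$ back over a Witt bordism gives a relative Witt bordism. So we have
a homomorphism
\[ \nu^\sharp:\Omega^\Witt_*(Y)\longrightarrow\Omega^\Witt_{*+c}(D\nu,S\nu), \]
the usual geometric pullback (compare \cite[Section 6]{banagltransfer}). It
commutes with $t$, since the pullback of $\nu$ to $Z\times\CP^2$ has total space
$Df^*\nu\times\CP^2$. Hence
\[ \delta=\Phi\circ\mu\circ\nu^\sharp-\mu:\
   \Omega^\Witt_*(Y)\longrightarrow h_*(Y) \]
satisfies $\delta(tx)=a\,\delta(x)$. By naturality of the Thom class,
\[ \delta[f]=f_*\bigl(\Delta(f^*\nu)\cap\Delta(Df^*\nu)-\Delta(Z)\bigr). \]
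This is zero when $Z$ is a manifold, by the first part. Corollary
\ref{cor.principle} gives $\delta=0$, and the theorem is the equation
$\delta[\id_Y]=0$.
\end{proof}

%=====================================================================
\section{Bundle Transfer and Gysin Restriction}
\label{sec.transfer}

Each of the two wrong-way maps is a collapse followed by $\Phi$. The collapse is
handled by excision.

\begin{lemma}\label{lem.collapse}
Let $W$ be a compact Witt space. Suppose that a closed Witt space in its interior
has a regular neighborhood which is the total space $D\nu$ of a bundle, oriented
as a subspace of $W$. Then the collapse $j:W/\partial W\to\Th(\nu)$ satisfies
$j_*\Delta(W)=\Delta(D\nu)$.
\end{lemma}
\begin{proof}
Let $C$ be the closure of $W-D\nu$. The frontier $S\nu$ of the regular
neighborhood is bicollared \cite[Theorem 5.3]{cohen}. So $W\times[0,1]$ is a
relative Witt bordism over $(W,C)$ between $W\times0$ and $D\nu\times1$: the rest
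of its boundary projects into $C$. Apply $\mu$, and note that $W/C=\Th(\nu)$.
\end{proof}

Let $F$ be a closed oriented PL manifold of dimension $d$. Let $\xi$ be an
oriented PL $F$-block bundle over a closed Witt space $B$, with total space $X$.
Locally $X$ is $B\times F$, so it is a closed Witt space. We recall the
definition of the transfer from \cite{banagltransfer}. One embeds $X$ blockwise
in the interior of $B\times D^s$ for large $s$. A regular neighborhood is then
the total space of a bundle $\nu$ over $X$, the vertical normal bundle. The
transfer $\xi^!$ is the composition
\[ h_n(B)\cong h_{n+s}(B\times D^s,B\times\partial D^s)
   \stackrel{j_*}{\longrightarrow}\widetilde h_{n+s}(\Th(\nu))
   \stackrel{\Phi}{\longrightarrow}h_{n+d}(X) \]
of suspension, collapse and Thom isomorphism. Orientations are such that the
corresponding map on integral homology takes $[B]$ to $[X]$.

\begin{thm}\label{thm.transfer}
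For every such block bundle, $\xi^!\Delta(B)=\Delta(X)$.
\end{thm}
\begin{proof}
Since $\mu$ commutes with suspension, the first map takes $\Delta(B)$ to
$\Delta(B\times D^s)$. The second takes this to $\Delta(D\nu)$ by Lemma
\ref{lem.collapse}. The third takes $\Delta(D\nu)$ to $\Delta(X)$ by Theorem
\ref{thm.thom}.
\end{proof}

Next, let $g:Y\hookrightarrow X$ be an inclusion of closed Witt spaces, equipped
with PL stratifications. It is \emph{normally nonsingular} if there is a vector
bundle $\nu$ over $Y$ and a stratum preserving homeomorphism from the total space
of $\nu$ onto an open neighborhood of $Y$ which restricts to $g$ on the zero
section. It is \emph{oriented} if $\nu$ is oriented compatibly with $X$ and $Y$.
The neighborhood determines a collapse $j:X\to\Th(\nu)$, and the Gysin
restriction is $g^!=\Phi\circ j_*$.

\begin{thm}\label{thm.gysin}
For every oriented normally nonsingular inclusion $g:Y\hookrightarrow X$ of
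closed Witt spaces, $g^!\Delta(X)=\Delta(Y)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm.thom}, it suffices to show that
$j_*\Delta(X)=\Delta(D\nu)$. If the tubular neighborhood is PL, this is Lemma
\ref{lem.collapse}.

If it is not, let $X'$ be the double of the PL disc bundle $D\nu$, and let
$j':X'\to\Th(\nu)$ collapse one half. Lemma \ref{lem.collapse} gives
$j'_*\Delta(X')=\Delta(D\nu)$. Over the complement of the base point of
$\Th(\nu)$, both $j$ and $j'$ are homeomorphisms which preserve strata and
orientations. So $j_*\Delta(X)=j'_*\Delta(X')$ by Proposition \ref{prop.top}
below.
\end{proof}

Composing the two theorems gives the corresponding statement for oriented
normally nonsingular maps.

%=====================================================================
\section{Topological Tubular Neighborhoods}
\label{sec.top}

This section is needed only for tubular neighborhoods that are not PL. Some such
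argument is unavoidable there: for a PL manifold $X$ homeomorphic to
$Y\times S^c$, Theorem \ref{thm.gysin} contains the main step in Novikov's
theorem on rational Pontrjagin classes. Topological invariance of $\Delta$ goes
back to Cappell, Shaneson and Weinberger \cite{csw}. We prove the local form that
we need by adapting Gromov's proof of Novikov's theorem \cite{gromov}, with
surface bundles in the role of his flat bundles.

Fix an odd number $k$. A \emph{Witt $\Z/k$-space} is a PL stratified Witt space
$V$, possibly noncompact, whose boundary is identified with $k$ copies of one
oriented space. Maps, homotopies and bundles on $V$ must agree on the $k$ copies.
A proper map $f:V\to\R^m$ has a PL approximation. Over a small disc around a
generic point, this approximation is a projection $Z\times D^m\to D^m$ with $Z$ a
compact Witt $\Z/k$-space. Put
\[ \sigma(f)=\sigma(Z)\bmod k. \]
The signature vanishes on boundaries and satisfies Novikov additivity, so
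$\sigma(f)$ depends only on the proper bordism class of $f$. These two properties
of the signature also hold for topological stratified pseudomanifolds satisfying
the Witt condition \cite[Section 9.3]{friedman}.

\begin{lemma}\label{lem.novikov}
Let $\phi:V\to V'$ be a homeomorphism of Witt $\Z/k$-spaces which preserves
strata and orientations. Let $f:V\to\R^m$ and $f':V'\to\R^m$ be proper maps with
$f=f'\phi$. Then $\sigma(f)=\sigma(f')$.
\end{lemma}
\begin{proof}
Suppose that $m=1$. Use $\phi$ to regard $V$ and $V'$ as one stratified space
with two PL structures. Choose approximations $f_1$ and $f_2$ within distance $1$
of $f$ which are PL for the first and the second structure, respectively. For
generic $r_1,r_2$ with $r_2>r_1+2$, the level sets $Z_i=f_i^{-1}(r_i)$ are
disjoint, and they have stratum preserving bicollars. Hence
\[ R=\{f_1\geq r_1\}\cap\{f_2\leq r_2\} \]
is a compact topological stratified pseudomanifold with boundary, and it
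satisfies the Witt condition. Its boundary is the union of $-Z_1$, $Z_2$ and
$R\cap\partial V$, and the last piece consists of $k$ copies of one space. As
$\sigma(\partial R)=0$, additivity gives $\sigma(Z_1)\equiv\sigma(Z_2)\bmod k$.

In general, we may assume that $m=2l+1$, after multiplying by $\R$ if necessary.
By Meyer \cite{meyer}, there is a surface bundle $P\to\Sigma$, with closed
oriented base and fiber, such that $\sigma(P)=4$. We regard it as a PL fiber
bundle. Since $\Sigma\times\R$ embeds in $\R^3$, induction on $l$ shows that
$O=\Sigma^l\times\R$ embeds in $\R^{2l+1}$ as a bounded open PL subset.

Let $\widetilde V\to f^{-1}(O)$ be the pullback of $P^l\to\Sigma^l$ along a PL
approximation of the map $f^{-1}(O)\to O\to\Sigma^l$. This is a Witt
$\Z/k$-space, and the composition
\[ \widetilde f:\widetilde V\longrightarrow f^{-1}(O)\longrightarrow O
   \longrightarrow\R \]
is proper. By expanding a small generic disc, we see that $f$ is properly
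homotopic to a map which is a projection $Z\times D^m\to D^m$ over a disc
containing $O$. Apply the construction just given to this homotopy. The result is
a proper bordism from $\widetilde f$ to the projection
$Z\times P^l\times\R\to\R$. Therefore
\[ \sigma(\widetilde f)=\sigma(Z\times P^l)=4^l\sigma(f), \]
and likewise $\sigma(\widetilde{f'})=4^l\sigma(f')$.

Homotopic maps pull back isomorphic fiber bundles. So $\phi$ lifts to a
homeomorphism $\widetilde V\to\widetilde{V'}$ over $\R$ which preserves strata and
orientations. The case $m=1$ gives $4^l\sigma(f)=4^l\sigma(f')$, and $4$ is a
unit modulo $k$.
\end{proof}

\begin{prop}\label{prop.top}
Let $j:X\to A$ and $j':X'\to A$ be maps from closed Witt spaces to a finite
complex with base point $*$. Suppose that there is a homeomorphism
$\phi:j^{-1}(A-*)\to j'^{-1}(A-*)$ over $A$ which preserves strata and
orientations. Then $j_*\Delta(X)=j'_*\Delta(X')$ in $\widetilde h_*(A)$.
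\end{prop}
\begin{proof}
Choose a Spanier-Whitehead duality $e:A\wedge A^*\to S^m$. It identifies
$\widetilde h_*(A)$ with $\widetilde h^{m-*}(A^*)$. By (S2), a class
$z\in\widetilde h_*(A)$ is therefore determined by the elements
\[ e_*(z\wedge\Delta_\SO[q])\in\widetilde h_*(S^m;\Z/k), \]
where $q:Q\to A^*$ runs through the test maps.

Take $z=j_*\Delta(X)$. Proposition \ref{prop.product} also holds with
$\Z/k$-coefficients in one factor, since these are introduced by smashing with a
Moore space. So the displayed element is the image under $\mu$ of the bordism
class of
\[ e\circ(j\wedge q):X\times Q\longrightarrow S^m. \]
Let $f:V\to\R^m$ be the restriction of this map to the preimage $V$ of
$S^m-*=\R^m$. It is proper. In bordism, desuspension is passage to a generic
fiber. Moreover $\mu$ on $\Omega^\Witt_*(\pt;\Z/k)$ is the signature modulo $k$,
because this group is generated by the powers of $t$, by (W1). Thus the displayed
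element is $\sigma(f)$.

In the same way, $j'_*\Delta(X')$ yields $\sigma(f')$ for a proper map
$f':V'\to\R^m$. Since $V\subset j^{-1}(A-*)\times Q$, the map $\phi\times\id_Q$
restricts to a homeomorphism $V\to V'$ over $\R^m$. Lemma \ref{lem.novikov} shows
that $\sigma(f)=\sigma(f')$.
\end{proof}

%=====================================================================
\end{document}
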